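\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\1}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Fractional Willmore inequalities without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lower bounds on the $\mathrm L^p$ norm of the fractional mean curvature of order $s$ for sets which need not be convex. In the plane we prove that, if $s\,p\ge1$, circles are the only minimizers among all simple closed curves of given length. This includes the scale invariant fractional Willmore energy, for every $s\in(0,1)$. In any dimension $N\ge2$ we show that no lower bound in terms of the area holds if $s\,p<N-1$ and $s<1-1/N$. As a consequence, the fractional Michael--Simon inequality of Cabr\'e, Cozzi and Csat\'o does not extend to non-convex hypersurfaces.
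\end{abstract}

\keywords{Fractional mean curvature; Willmore energy; Fenchel's theorem; Michael--Simon inequality; conformal maps; interpolation; optimal constant.}
\subjclass[2020]{Primary: 49Q10; Secondary: 53A04, 35R11, 30C35, 26D15.}
\maketitle

Let $N\ge2$ and $s\in(0,1)$. We call a set $E\subset\R^N$ \emph{admissible} if it is nonempty, open and bounded, with a boundary of class $C^{1,\alpha}$ for some $\alpha>s$. Its \emph{fractional mean curvature} at $x\in\partial E$ is
$$
H_s[E](x):=\lim_{\epsilon\to0_+}\int_{|y-x|>\epsilon}\frac{\1_{\R^N\setminus E}(y)-\1_E(y)}{|x-y|^{N+s}}\,dy\,.
$$
We denote by $\sigma$ the surface measure and write $|\partial E|=\sigma(\partial E)$. For $p>0$, the \emph{fractional Willmore energy} and the associated optimal constant are
$$
\mathcal W_{s,p}[E]:=\int_{\partial E}\big|H_s[E]\big|^p\,d\sigma\,,\qquad
\mathcal C_{N,s,p}:=\inf\left\{\frac{\mathcal W_{s,p}[E]}{|\partial E|^{1-\frac{s\,p}{N-1}}}\,:\ E\ \text{admissible}\right\}.
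$$
The quotient is invariant under dilations, and so is the energy itself when $s\,p=N-1$. Two questions arise: is the quotient bounded away from zero, and is it smallest for balls? Both have been studied for convex sets, for which $H_s$ is the integral of a positive function. Our purpose is to find out what happens without convexity. We denote by
$$
h_s:=\frac2s\int_{-\pi/2}^{\pi/2}(2\cos\theta)^{-s}\,d\theta=\frac{2^{1-s}\sqrt\pi}s\,\frac{\Gamma\big(\frac{1-s}2\big)}{\Gamma\big(1-\frac s2\big)}
$$
the fractional curvature of the unit disc.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $p>0$.
\begin{enumerate}
\item If $N=2$ and $s\,p\ge1$, then every connected admissible set $E$ satisfies
\begin{equation}\label{Willmore}
\mathcal W_{s,p}[E]\ge\int_{\partial E}\big(H_s[E]\big)_+^p\,d\sigma\ge(2\pi)^{s\,p}\,h_s^p\;|\partial E|^{1-s\,p}\,.
\end{equation}
Discs realize equality in both inequalities, and the second one is strict for all other sets.
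\item If $N\ge2$, $s\,p<N-1$ and $s<1-1/N$, then $\mathcal C_{N,s,p}=0$.
\end{enumerate}
\end{theorem}

Part~(1) solves the minimization problem for simple closed plane curves, in the scale invariant case and for all larger exponents. For $p=1/s$ it states that
$$
\int_{\partial E}\big|H_s[E]\big|^{1/s}\,d\sigma\ge2\pi\,h_s^{1/s}\,,
$$
which is a nonlocal form of W.~Fenchel's inequality $\int|\kappa|\,d\sigma\ge2\pi$, see~\cite{Fenchel}. In the classical inequality all convex curves are optimal, whereas here only circles are. Part~(2) shows that below the scale invariant exponent the infimum can drop to zero once non-convex sets are allowed. The sets used there are unions of concentric shells. If $s\,p<N-2$, they can be replaced by sets bounded by a single embedded sphere: see Proposition~\ref{connected}. The cases that we do not settle are listed in Remark~\ref{open}.

\medskip The curvature $H_s$ is the first variation of the fractional perimeter, and goes back to the work of L.~Caffarelli, J.-M.~Roquejoffre and O.~Savin~\cite{CRS}. The energies $\mathcal W_{s,p}$ were investigated by S.~Blatt, G.~Giacomin, J.~Scheuer and A.~Schikorra in~\cite{BGSS}. In the planar, scale invariant case, Giacomin and Schikorra obtained the existence of minimizers among convex sets; see the account in~\cite[Section~6]{DD}. The result closest to Part~(1) is due to E.~D\"ohrer and A.~Dohmen, who proved in~\cite{DD} that circles minimize $\mathcal W_{s,p}$ among \emph{convex} curves of given length, for $p\ge1$. Their argument compares $\mathcal W_{s,p}$ with tangent-point energies, and convexity is needed for this comparison. Tangent-point energies of hypersurfaces are treated by Dohmen and H.~von der Mosel in~\cite{DvM}. Another sharp nonlocal inequality for plane sets of given perimeter is proved by R.L.~Frank and P.~Ivanisvili in~\cite{FI}.

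Our proof of Part~(1) does not reduce the problem to convex sets. We show that the integral of $H_s$ against a power of the density of the harmonic measure equals its value for the disc plus a nonnegative remainder. This identity is linear in $H_s$, so that changes of sign cause no difficulty. Integrating a power of the distance through a conformal map is an old idea, found for instance in H.~Prawitz' area theorem~\cite{Prawitz}. Weights derived from a capacitary potential were used for the classical Willmore inequality by V.~Agostiniani and L.~Mazzieri in~\cite{AM}.

\medskip The range $s\,p<N-1$ is related to Sobolev inequalities on hypersurfaces. Let $t\in(0,1)$ and $q\ge1$ with $t\,q<N-1$, and set $q^*=(N-1)\,q/(N-1-t\,q)$. In~\cite{CCC}, X.~Cabr\'e, M.~Cozzi and G.~Csat\'o established the inequality
\begin{multline}\label{MS}
\|u\|_{\mathrm L^{q^*}(\partial E)}^q\le C\iint_{\partial E\times\partial E}\frac{|u(x)-u(y)|^q}{|x-y|^{N-1+t\,q}}\,d\sigma(x)\,d\sigma(y)\\
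+C\int_{\partial E}\big|H_s[E]\big|^{t\,q/s}\,|u|^q\,d\sigma
\end{multline}
for all convex sets $E$, with a constant independent of $E$. Its local model, the Michael--Simon inequality~\cite{MichaelSimon}, holds on every hypersurface, and the non-convex case of~\eqref{MS} was left open in~\cite{CCC}.

\begin{corollary}\label{Cor:MS}
Let $N\ge2$, $0<s<1-1/N$, and let $t$ and $q$ be as above. There is no constant $C$ such that~\eqref{MS} holds for all smooth admissible sets $E$ and all smooth functions $u$. If $t\,q<N-2$, this remains true when $\partial E$ is required to be diffeomorphic to $\Sph^{N-1}$.
\end{corollary}

Indeed, with $u\equiv1$ and $p=t\,q/s$, inequality~\eqref{MS} becomes $|\partial E|^{1-s\,p/(N-1)}\le C\,\mathcal W_{s,p}[E]$. This contradicts Theorem~\ref{main} and, for embedded spheres, Proposition~\ref{connected}.

\section{Optimality of discs}\label{Sec:Discs}

In this section $N=2$ and we identify $\R^2$ with $\C$. Let $E$ be an admissible set bounded by a single Jordan curve of class $C^{1,\alpha}$. We may assume that $s<\alpha<1$. Let $f$ be a conformal map of $\{|\zeta|>1\}$ onto $\Omega:=\C\setminus\overline E$ such that
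$$
f(\zeta)=a\,\zeta+O(1)\quad\text{as}\quad\zeta\to\infty\,,\qquad a\neq0\,.
$$
We use the theorem of Kellogg and Warschawski, see~\cite[Theorems~3.5 and~3.6]{Pommerenke}, which applies to $f$ after an inversion. It asserts that $f$ extends to a homeomorphism of $\{|\zeta|\ge1\}$ onto $\overline\Omega$, and that $f'$ extends to an $\alpha$-H\"older continuous function without zeros on $\{|\zeta|\ge1\}$.

\begin{proposition}\label{linear}
With the above notation,
\begin{equation}\label{eq:linear}
\frac1{2\pi}\int_0^{2\pi}H_s[E]\big(f(e^{i\theta})\big)\,\big|f'(e^{i\theta})\big|^s\,d\theta\ge h_s\,,
\end{equation}
with equality if and only if $E$ is a disc.
\end{proposition}

The proof rests on a formula for $H_s$ in the conformal variable. For $|w|>1$ and $|\zeta|\ge1$, let
\begin{equation}\label{Psi}
D(w,\zeta):=\frac{f(w\,\zeta)-f(\zeta)}{(w-1)\,\zeta}\,,\qquad
\Psi(w,\zeta):=\frac{|f'(w\,\zeta)|^2\,|f'(\zeta)|^s}{|D(w,\zeta)|^{2+s}}\,.
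\end{equation}
The function $D$ has no zeros because $f$ is injective. Below, $dw$ is the Lebesgue measure on $\C$.

\begin{lemma}\label{formula}
There is a constant $C$, depending on $E$, such that
\begin{equation}\label{bound}
\big|\Psi(w,\zeta)-1\big|\le C\,\min\big\{1,|w-1|^\alpha\big\}\quad\text{if}\quad|w|>1\,,\ |\zeta|=1\,.
\end{equation}
Moreover, for $|\zeta|=1$,
\begin{equation}\label{eq:formula}
|f'(\zeta)|^s\,H_s[E]\big(f(\zeta)\big)=h_s+2\int_{|w|>1}\frac{\Psi(w,\zeta)-1}{|w-1|^{2+s}}\,dw\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\zeta|=1$. The points $\zeta$ and $w\,\zeta$ can be joined in $\{|z|\ge1\}$ by a path of length at most $C\,|w-1|$. By integrating $f'-f'(\zeta)$ along this path, we find
\begin{equation}\label{Holder}
\big|D(w,\zeta)-f'(\zeta)\big|\le C\,|w-1|^\alpha\,.
\end{equation}
Hence $D$ extends continuously to the compact set $\big(\{|w|\ge1\}\cup\{\infty\}\big)\times\{|\zeta|=1\}$, with $D(1,\zeta)=f'(\zeta)$ and $D(\infty,\zeta)=a$, and it has no zeros there. It follows that $|D|$ lies between two positive constants, and the same is true for $|f'|$. Estimate~\eqref{bound} is now a consequence of~\eqref{Holder} and of the H\"older continuity of $f'$. Since $\alpha>s$, the integral in~\eqref{eq:formula} converges absolutely.

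Let $x=f(\zeta)$ and $\ell=|f'(\zeta)|$. Since $\1_{\C\setminus E}-\1_E=2\,\1_\Omega-1$ almost everywhere, we have
$$
H_s[E](x)=\lim_{\epsilon\to0_+}\left(2\int_{\Omega\cap\{|y-x|>\epsilon\}}\frac{dy}{|y-x|^{2+s}}-\frac{2\pi}{s\,\epsilon^s}\right).
$$
We take $\epsilon=\ell\,\delta$ and $y=f(w\,\zeta)$, so that $dy=|f'(w\,\zeta)|^2\,dw$ and $|y-x|=|D(w,\zeta)|\,|w-1|$. This gives
\begin{equation}\label{limit}
\ell^s\,H_s[E](x)=\lim_{\delta\to0_+}\left(2\int_{U_\delta}\frac{\Psi(w,\zeta)}{|w-1|^{2+s}}\,dw-\frac{2\pi}{s\,\delta^s}\right)
\end{equation}
where
$$
U_\delta:=\big\{|w|>1\,:\,|D(w,\zeta)|\,|w-1|>\ell\,\delta\big\}\,.
$$
Let $V_\delta:=\{|w|>1\,:\,|w-1|>\delta\}$. If $w$ belongs to exactly one of the sets $U_\delta$ and $V_\delta$, then $|w-1|$ lies between $\delta$ and $\ell\,\delta/|D(w,\zeta)|$. In particular $|w-1|\le C\,\delta$, and then~\eqref{Holder} shows that
$$
\big||w-1|-\delta\big|\le C\,\delta^{1+\alpha}\,.
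$$
This annulus has area $O(\delta^{2+\alpha})$, and the integrand in~\eqref{limit} is $O(\delta^{-2-s})$ on it. We can therefore replace $U_\delta$ by $V_\delta$, with an error $O(\delta^{\alpha-s})$ which vanishes in the limit. For the unit disc and $f(\zeta)=\zeta$, formula~\eqref{limit} reads
$$
h_s=\lim_{\delta\to0_+}\left(2\int_{V_\delta}\frac{dw}{|w-1|^{2+s}}-\frac{2\pi}{s\,\delta^s}\right).
$$
Subtracting the two limits yields~\eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
Fix $w$ with $|w|>1$. As functions of $\zeta$, the three quantities $f'(w\,\zeta)$, $f'(\zeta)$ and $D(w,\zeta)$ are holomorphic for $|\zeta|>1$, and continuous without zeros for $|\zeta|\ge1$. All three tend to $a$ as $\zeta\to\infty$. Hence $\zeta\mapsto\log\Psi(w,\zeta)$ is harmonic outside the closed unit disc, continuous up to the circle, and its limit at infinity is
$$
2\log|a|+s\log|a|-(2+s)\log|a|=0\,.
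$$
By the mean value property in the variable $1/\zeta$,
$$
\int_0^{2\pi}\log\Psi(w,e^{i\theta})\,d\theta=0\,.
$$
We now average~\eqref{eq:formula} over the unit circle. Fubini's theorem applies because of~\eqref{bound}, and we obtain
\begin{multline}\label{identity}
\frac1{2\pi}\int_0^{2\pi}H_s[E]\big(f(e^{i\theta})\big)\,\big|f'(e^{i\theta})\big|^s\,d\theta-h_s\\
=\frac1\pi\int_{|w|>1}\left(\int_0^{2\pi}\big(\Psi-1-\log\Psi\big)(w,e^{i\theta})\,d\theta\right)\frac{dw}{|w-1|^{2+s}}\,.
\end{multline}
The integrand is nonnegative, which proves~\eqref{eq:linear}.

If equality holds, then by continuity $\Psi(w,\zeta)=1$ for all $|w|>1$ and $|\zeta|=1$. Letting $w\to\infty$, we get $|f'(\zeta)|=|a|$ on the unit circle. The bounded harmonic function $\log|f'/a|$ then vanishes identically. Thus $f$ is affine and $E$ is a disc. Conversely, if $E$ is a disc, then $f$ is affine and $\Psi\equiv1$.
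\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}. Part (1).]
\emph{Step 1.} Assume that $\partial E$ is a single curve. In the parametrization $\theta\mapsto f(e^{i\theta})$ we have $d\sigma=|f'|\,d\theta$. The numbers $1/p$, $s-1/p$ and $1-s$ are nonnegative and add up to $1$. By Proposition~\ref{linear} and H\"older's inequality,
\begin{align*}
2\pi\,h_s&\le\int_0^{2\pi}\Big(\big(H_s[E]\circ f\big)_+^p\,|f'|\Big)^{1/p}\,|f'|^{s-1/p}\,d\theta\\
&\le\left(\int_{\partial E}\big(H_s[E]\big)_+^p\,d\sigma\right)^{1/p}|\partial E|^{s-1/p}\,(2\pi)^{1-s}\,.
\end{align*}
This is~\eqref{Willmore}. The first line is strict unless $E$ is a disc. A disc of radius $R$ has curvature $h_s\,R^{-s}$ and gives equality in~\eqref{Willmore}.

\smallskip\noindent\emph{Step 2.} In general, $\partial E$ is a finite union of disjoint Jordan curves. Since $E$ is connected, one of them bounds a Jordan domain $F$ which contains $E$. At every $x\in\partial F$,
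$$
H_s[E](x)=H_s[F](x)+2\int_{F\setminus E}\frac{dy}{|x-y|^{2+s}}\,.
$$
If $E\neq F$, the last integral is positive. By Step~1, $H_s[F]$ is positive on a subset of $\partial F$ of positive length, so that
$$
\int_{\partial E}\big(H_s[E]\big)_+^p\,d\sigma>\int_{\partial F}\big(H_s[F]\big)_+^p\,d\sigma\ge(2\pi)^{s\,p}\,h_s^p\;|\partial F|^{1-s\,p}\,.
$$
We conclude by using $|\partial F|\le|\partial E|$ and $s\,p\ge1$.
\end{proof}

\begin{remark}
Letting $p\to\infty$ in~\eqref{Willmore}, we see that a simple closed curve on which $H_s\le h_s$ has length at least $2\pi$. No lower bound on $H_s$ is needed.
\end{remark}

\section{Failure of the inequality}\label{Sec:Failure}

We turn to Part~(2) of Theorem~\ref{main}, in any dimension $N\ge2$. The examples have many nested boundary components, whose contributions to $H_s$ almost cancel. To obtain this cancellation, we select the radii by \emph{maximizing} a penalized version of the fractional perimeter
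$$
P_s(E):=\iint_{E\times(\R^N\setminus E)}\frac{dx\,dy}{|x-y|^{N+s}}=\frac12\int_{\R^N}\frac{\|\1_E(\cdot+z)-\1_E\|_{\mathrm L^1(\R^N)}}{|z|^{N+s}}\,dz\,.
$$

We need three standard properties of $P_s$. The $\mathrm L^1$ norm above is at most $\min\{|z|\,|\partial E|,2\,|E|\}$, so that
\begin{equation}\label{interp}
P_s(E)\le C\,|\partial E|^s\,|E|^{1-s}\,.
\end{equation}
By the triangle inequality, symmetric differences satisfy
\begin{equation}\label{subadd}
P_s(E\,\triangle\,F)\le P_s(E)+P_s(F)\,.
\end{equation}
Finally, let $E$ be a smooth bounded open set with outer normal $\nu$, and let $\Phi_\tau$ be the flow of a smooth, compactly supported vector field $X$. According to~\cite[Theorem~6.1]{FFMMM},
\begin{equation}\label{variation}
\frac d{d\tau}P_s\big(\Phi_\tau(E)\big)\Big|_{\tau=0}=\int_{\partial E}H_s[E]\;X\cdot\nu\,d\sigma\,.
\end{equation}

Let $B_R$ be the ball of radius $R$ centered at the origin. Given $\lambda>0$ and $r=(r_1,\dots,r_m)\in[0,\infty)^m$, we set
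$$
E_r:=B_{r_1}\triangle\cdots\triangle\,B_{r_m}\,,\qquad A[r]:=\sum_{j=1}^mr_j^{N-1}\,,\qquad M[r]:=\sum_{j=1}^mr_j^{N-1+\lambda}\,.
$$
Sets which differ by a null set are identified. If the positive entries of $r$ are distinct, then $E_r$ is a smooth open set and $|\partial E_r|=|\Sph^{N-1}|\,A[r]$. In this section, constants never depend on $m$ or $r$.

\begin{proposition}\label{shells}
Let $\lambda>N\,(1-s)/s$, and define
$$
b:=\frac{N\,(1-s)}\lambda\in(0,s)\,,\qquad\beta:=\frac{s-b}{1-b}>0\,.
$$
For every large $m$, there is an $r=r^{(m)}\in[0,\infty)^m$, whose positive entries are distinct, such that
\begin{equation}\label{EL}
\big|H_s[E_r](x)\big|=\frac{N-1+\lambda}{|\Sph^{N-1}|}\,|x|^{\lambda-1}\quad\text{for all}\quad x\in\partial E_r
\end{equation}
and $M[r]\le C\,A[r]^\beta$. Moreover, $A[r^{(m)}]\to\infty$ as $m\to\infty$.
\end{proposition}

The proof uses an interpolation between the area and a moment of the surface measure. It is an analogue for $P_s$ of the Carlson--Levin inequality~\cite{Carlson,Levin}, which bounds $\int\rho^s\,dx$ in terms of $\int\rho\,dx$ and $\int|x|^\lambda\rho\,dx$ under the same condition $s>N/(N+\lambda)$. We adapt the splitting argument given for that inequality by J.~Dolbeault, R.L.~Frank and F.~Hoffmann in~\cite[Lemma~4]{DFH}.

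\begin{lemma}\label{CL}
With $\lambda$ and $b$ as in Proposition~\ref{shells}, we have
$$
P_s(E_r)\le C\,A[r]^{s-b}\,M[r]^b
$$
for all $m\ge1$ and all $r\in[0,\infty)^m$.
\end{lemma}

\begin{proof}
We may assume that $r\neq0$. Let $R>0$. We denote by $F$ the symmetric difference of the balls $B_{r_j}$ with $r_j\le R$. For $k\ge0$, we denote by $F_k$ the symmetric difference of those with $2^kR<r_j\le2^{k+1}R$. Then
$$
|\partial F|\le C\,A[r]\,,\quad|F|\le C\,R^N\,,\quad|\partial F_k|\le C\,(2^kR)^{-\lambda}\,M[r]\,,\quad|F_k|\le C\,(2^kR)^N\,.
$$
From~\eqref{interp} and~\eqref{subadd} we deduce that
$$
P_s(E_r)\le C\,A[r]^s\,R^{N(1-s)}+C\,M[r]^s\sum_{k\ge0}(2^kR)^{N(1-s)-\lambda s}\,.
$$
The series converges since $\lambda\,s>N\,(1-s)$. The choice $R^\lambda=M[r]/A[r]$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shells}]
We consider
$$
J_m:=\sup\big\{P_s(E_r)-M[r]\,:\,r\in[0,\infty)^m\big\}\,.
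$$

\noindent\emph{Step 1. The supremum is achieved.} By~\eqref{subadd},
$$
\big|P_s(E_r)-P_s(E_{r'})\big|\le\sum_{j=1}^mP_s\big(B_{r_j}\triangle\,B_{r_j'}\big)\,,
$$
and by~\eqref{interp} the right side tends to $0$ as $r'\to r$. The functional is therefore continuous. We also have $P_s(E_r)\le P_s(B_1)\sum_jr_j^{N-s}$, and $N-s<N-1+\lambda$ because $\lambda>1-s$. Hence the functional tends to $-\infty$ as $|r|\to\infty$, and there is a maximizer $r=r^{(m)}$.

\smallskip\noindent\emph{Step 2. The Euler--Lagrange equation.} If two positive entries of $r$ were equal, replacing both by $0$ would leave $E_r$ unchanged and decrease $M[r]$. So the positive entries are distinct. Let $r_j>0$. We apply~\eqref{variation} with a radial field which equals $x/|x|$ near $\partial B_{r_j}$, and which vanishes near the origin and near the other spheres. The curvature is constant on $\partial B_{r_j}$ by symmetry, and maximality with respect to $r_j$ gives
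$$
\pm\,|\Sph^{N-1}|\,r_j^{N-1}\,H_s[E_r]=(N-1+\lambda)\,r_j^{N-2+\lambda}\quad\text{on}\quad\partial B_{r_j}\,.
$$
This proves~\eqref{EL}.

\smallskip\noindent\emph{Step 3. We have $J_m\to\infty$.} Let us test with the radii $\tilde r_j=j\,R/m$. The set $E_{\tilde r}$ consists of every other shell of width $R/m$ in $B_R$, starting with the outermost one. In particular, $|E_{\tilde r}|\ge|B_R|/2$. For each $x\in E_{\tilde r}$, the complement of $E_{\tilde r}$ contains a ball of radius $R/(2m)$ whose points are within distance $2R/m$ of $x$. Hence, for some $c>0$,
$$
P_s(E_{\tilde r})\ge c\,m^s\,R^{N-s}\,,\qquad M[\tilde r]\le m\,R^{N-1+\lambda}\,.
$$
With $R^{\lambda-1+s}=\frac c2\,m^{s-1}$, we obtain
$$
J_m\ge\frac c2\,m^s\,R^{N-s}=c'\,m^{\frac{\lambda s-N(1-s)}{\lambda-1+s}}
$$
for some $c'>0$, and the exponent is positive.

\smallskip\noindent\emph{Step 4. Conclusion.} The maximizer satisfies $P_s(E_r)=J_m+M[r]\ge M[r]$. Lemma~\ref{CL} then yields $P_s(E_r)\le C\,A[r]^{s-b}\,P_s(E_r)^b$, that is,
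$$
J_m+M[r]=P_s(E_r)\le C\,A[r]^\beta\,.
$$
This is the bound on $M[r]$. By Step~3, it also shows that $A[r^{(m)}]\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}. Part (2).]
Let $\lambda_0:=N\,(1-s)/s$. The function
$$
s\mapsto\frac s{N\,(1-s)}+\frac s{N-1}
$$
is increasing and takes the value $1$ at $s=1-1/N$. Our assumption on $s$ therefore means that
\begin{equation}\label{threshold}
1-\frac1{\lambda_0}>\frac s{N-1}\,,
\end{equation}
and in particular $\lambda_0>1$.

Let $\lambda>\lambda_0$ and $\vartheta:=p\,(1-1/\lambda)>0$. We take $r=r^{(m)}$ as in Proposition~\ref{shells}, with $m$ so large that $A[r]\ge1$. By~\eqref{EL},
$$
\mathcal W_{s,p}[E_r]=C\sum_{j=1}^mr_j^{N-1+\lambda\,\vartheta}\,.
$$
If $\vartheta\le1$, H\"older's inequality bounds this sum by $A[r]^{1-\vartheta}\,M[r]^\vartheta$. If $\vartheta>1$, the sum is at most $M[r]^\gamma$, where $\gamma=(N-1+\lambda\,\vartheta)/(N-1+\lambda)\in(1,\vartheta)$. In both cases, the bound $M[r]\le C\,A[r]^\beta$ gives
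$$
\frac{\mathcal W_{s,p}[E_r]}{|\partial E_r|^{1-\frac{s\,p}{N-1}}}\le C\,A[r]^{\,e(\lambda)}\quad\text{with}\quad e(\lambda):=(1-\vartheta)_++\beta\,\vartheta-1+\frac{s\,p}{N-1}\,.
$$
As $\lambda$ decreases to $\lambda_0$, we have $b\to s$ and $\beta\to0$, so that
$$
e(\lambda)\to\frac{s\,p}{N-1}-\min\Big\{1,\ p\,\Big(1-\frac1{\lambda_0}\Big)\Big\}\,.
$$
This limit is negative because of $s\,p<N-1$ and~\eqref{threshold}. We fix $\lambda>\lambda_0$ with $e(\lambda)<0$ and let $m\to\infty$. The quotient tends to $0$, and thus $\mathcal C_{N,s,p}=0$.
\end{proof}

\section{Further results}\label{Sec:Further}

The boundaries constructed in Section~\ref{Sec:Failure} have many components. Our next result shows that, for $s\,p<N-2$, prescribing the topology does not restore the inequality. This covers $p=1$ in every dimension $N\ge3$.

\begin{proposition}\label{connected}
Let $N\ge3$, $0<s<1-1/N$ and $0<s\,p<N-2$. Then the infimum of $\mathcal W_{s,p}[E]\,|\partial E|^{\frac{s\,p}{N-1}-1}$ over the smooth admissible sets whose boundary is diffeomorphic to $\Sph^{N-1}$ is zero.
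\end{proposition}

\begin{proof}
Fix $E=E_r$ with $r_1>\dots>r_m>0$. It is enough to find smooth admissible sets $E^\eta$, each bounded by one embedded sphere, such that
$$
|\partial E^\eta|\to|\partial E|\quad\text{and}\quad\mathcal W_{s,p}[E^\eta]\to\mathcal W_{s,p}[E]\quad\text{as}\quad\eta\to0_+\,.
$$
In this proof, constants may depend on $E$ but not on $\eta$.

Choose distinct unit vectors $e_1,\dots,e_{m-1}$. Let $S$ be the union of the segments $[r_{j+1},r_j]\,e_j$, and let $d(x)$ be the distance from $x$ to $S$. Along the $j$-th segment, we join $\partial B_{r_{j+1}}$ to $\partial B_{r_j}$ by a tube of radius comparable to $\eta$. We remove the two small caps bounded by this tube, and round off the junctions with a fixed smooth profile, rescaled by $\eta$ in polar coordinates. For small $\eta$, the result is an embedded connected sum of $m$ spheres. It bounds a smooth open set $E^\eta$, and the construction can be made so that $E^\eta\triangle\,E\subset\{d<\eta\}$.

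The set $\Sigma_\eta:=\partial E^\eta\cap\{d\le2\eta\}$ has area at most $C\,\eta^{N-2}$. At each of its points, $E^\eta$ has an interior and an exterior tangent ball of radius $\eta/C$. Since $H_s$ is monotone with respect to inclusion at a common boundary point, we have $|H_s[E^\eta]|\le C\,\eta^{-s}$ on $\Sigma_\eta$. Hence
$$
\int_{\Sigma_\eta}\big|H_s[E^\eta]\big|^p\,d\sigma\le C\,\eta^{N-2-s\,p}\to0\,.
$$

The rest of $\partial E^\eta$ is $\partial E\cap\{d>2\eta\}$, and so $|\partial E^\eta|\to|\partial E|$. At a point $x$ of this set,
$$
\big|H_s[E^\eta](x)-H_s[E](x)\big|\le2\int_{\{d<\eta\}}\frac{dy}{|x-y|^{N+s}}\le\frac{C\,\eta^{N-1}}{d(x)^{N-1+s}}\le\frac C{d(x)^s}\,.
$$
The segments meet $\partial E$ orthogonally at finitely many points, and $s\,p<N-1$. Thus $d^{-s\,p}$ is integrable on $\partial E$, and $\mathcal W_{s,p}[E^\eta]\to\mathcal W_{s,p}[E]$ by dominated convergence.
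\end{proof}

In the plane, inequality~\eqref{eq:linear} is reversed if the exterior conformal map is replaced by an interior one.

\begin{proposition}\label{interior}
Let $E\subset\C$ be an admissible set bounded by a single Jordan curve, and let $g$ be a conformal map of the unit disc onto $E$. Then
$$
\frac1{2\pi}\int_0^{2\pi}H_s[E]\big(g(e^{i\theta})\big)\,\big|g'(e^{i\theta})\big|^s\,d\theta\le h_s\,.
$$
\end{proposition}

\begin{proof}
For $|w|<1$ and $|\zeta|\le1$, we define $D$ and $\Psi$ by~\eqref{Psi} with $g$ in place of $f$, and with $D(w,0)=g'(0)$. We write $\1_{\C\setminus E}-\1_E=1-2\,\1_E$ and substitute $y=g(w\,\zeta)$. The proof of Lemma~\ref{formula} then gives the bound~\eqref{bound} for $|w|<1$ and, for $|\zeta|=1$,
$$
|g'(\zeta)|^s\,H_s[E]\big(g(\zeta)\big)=h_s-2\int_{|w|<1}\frac{\Psi(w,\zeta)-1}{|w-1|^{2+s}}\,dw\,.
$$
The function $\log\Psi(w,\cdot)$ is harmonic in the unit disc, continuous on its closure, and vanishes at the origin. Its mean over the unit circle is therefore zero, and we conclude with $\Psi-1\ge\log\Psi$.
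\end{proof}

\begin{remark}
Let $\omega_{\rm int}$ and $\omega_{\rm ext}$ be the densities on $\partial E$ of the harmonic measures with poles at a point of $E$ and at infinity, both normalized to have total mass $2\pi$. Propositions~\ref{linear} and~\ref{interior} can be written as
$$
\int_{\partial E}H_s[E]\;\omega_{\rm int}^{1-s}\,d\sigma\le2\pi\,h_s\le\int_{\partial E}H_s[E]\;\omega_{\rm ext}^{1-s}\,d\sigma\,.
$$
These bounds take the place of the classical identity $\int_{\partial E}\kappa\,d\sigma=2\pi$, which formally corresponds to $s=1$, where both weights disappear.
\end{remark}

\begin{remark}\label{open}
Our results leave the following cases undecided. For $s\,p\ge N-1$, we do not prove that balls are optimal if $N\ge3$, or among disconnected sets if $N=2$, since the proof of~\eqref{identity} requires a conformal map onto the exterior. For $s\,p<N-1$, we do not determine whether $\mathcal C_{N,s,p}$ is positive when $s\ge1-1/N$. Finally, we do not determine the infimum among simple closed plane curves when $s\,p<1$.
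\end{remark}

\end{document}
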